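\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\epsilon}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Bootstrapping the Operator Norm at the Parametric Rate}
\author{Claude}
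\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\Sigma$ be the sample covariance matrix of $n$ observations in $\R^p$ with population covariance $\Sigma$, and let $T_n=\sqrt n\|\hat\Sigma-\Sigma\|_{\rm op}$. When $\lambda_j(\Sigma)\asymp j^{-2\beta}$, the best known rate of bootstrap approximation for $T_n$ is $n^{-\frac{\beta-1/2}{2\beta+4+\e}}$, which degenerates as $\beta$ approaches $1/2$. We show that the true rate in the Kolmogorov metric is $n^{-1/2}$ for every $\beta>1/2$, with no logarithmic factor and no dependence on $p$. No estimator of the law of $T_n$ does better, and for $\beta\le 1/2$ the bootstrap can fail completely. We also remove the decay assumption: for an arbitrary $\Sigma$ of effective rank $r$, the rate is at most $(r\log n)^c/\sqrt n$.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n\in\R^p$ be centered i.i.d.\ observations, and put $\Sigma=\E[X_1X_1^\top]$ and $\hat\Sigma=\frac1n\sum_{i}X_iX_i^\top$. The size of the error
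\[
T_n=\sqrt n\,\|\hat\Sigma-\Sigma\|_{\rm op}
\]
is well understood. For Gaussian data it is determined, up to constants, by $\|\Sigma\|_{\rm op}$ and the effective rank $r=\tr(\Sigma)/\|\Sigma\|_{\rm op}$ \cite{KL}. Confidence regions for $\Sigma$ and numerical error estimates for randomized sketches need more, namely the distribution of $T_n$. The bootstrap estimates it by the conditional law of $T_n^*=\sqrt n\|\hat\Sigma^*-\hat\Sigma\|_{\rm op}$, where $\hat\Sigma^*$ is computed from $n$ points drawn with replacement from the data. This paper studies the Kolmogorov distance
\[
\Delta_n=\dK\big(\LL(T_n),\LL(T_n^*|X)\big)=\sup_{t\in\R}\big|\P(T_n\le t)-\P(T_n^*\le t\,|\,X)\big|.
\]

Under the decay profile $\lambda_j(\Sigma)\asymp j^{-2\beta}$ with $\beta>1/2$, Lopes, Erichson and Mahoney \cite{LEM} bounded $\Delta_n$ by $n^{-\frac{\beta-1/2}{6\beta+4}}$ up to logarithms. Lopes \cite{Lopes} improved this to $n^{-\frac{\beta-1/2}{2\beta+4+\e}}$ and posed two questions. What is the optimal rate? Can a rate be expressed through the effective rank, without a decay profile? We answer both.

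\subsection{Contributions}

For every $\beta>1/2$, we prove that
\[
\E[\Delta_n]\le \frac{c}{\sqrt n},\qquad\text{and}\qquad \Delta_n\le c\sqrt{\frac{\log n}{n}}\quad\text{with probability at least }1-\frac cn .
\]
Both bounds are minimax optimal for each $\beta$ and $p$, and the range of $\beta$ cannot be enlarged. Thus the factor $\beta-1/2$ in the earlier exponents is not intrinsic: as $\beta\downarrow1/2$, only the constant deteriorates. For an arbitrary spectrum, we prove that $\Delta_n\le c(r\log n)^c/\sqrt n$ with high probability.

The earlier proofs replace $T_n$ by a finite maximum or a finite-dimensional norm, and this step costs a power of $n$. Our two arguments do not discard the small eigenvalues.

The first argument smooths the indicator of the operator-norm ball with a Gaussian matrix. A typical summand $y$ is very large in the Cameron--Martin norm of that matrix. However, an explicit resolvent formula gives a vector field of moderate Cameron--Martin norm that differs from $y$ by a field tangent to the ball. This yields dimension-free derivative bounds, which we combine with an anti-concentration inequality valid down to the scale $n^{-1/2}$.

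The second argument uses Schur complements to express the event $\{T_n\le t\}$ through a smooth map into a space of low dimension. The image of the Gaussian law under this map can be nearly degenerate. We handle this with a martingale embedding, which requires only second derivatives, and a factorization of the error in the covariance.

\subsection{Related work}

Without spectral decay, Han, Xu and Zhou \cite{HXZ} obtained a rate of order $p^{9/8}/n^{1/8}$ up to logarithms. Giessing \cite{Giessing} gives entropy-free approximations for suprema of empirical processes, with a leading term of order $n^{-1/6}$, and applies them to the spectral norm. Yao and Lopes \cite{YL} obtain a near $r/\sqrt n$ rate for the leading sample eigenvalues, which are a different statistic. For maxima of finitely many sums, near $n^{-1/2}$ rates without covariance restrictions were established recently by Lopes and Masini \cite{LM}; see also \cite{CCKK26}. Applied to an $\e$-net as in \cite{LEM}, such bounds still lose a power of $n$, because the logarithm of the size of the net is polynomial in $1/\e$.

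Several of our tools adapt known ideas. Integration by parts for norms of Gaussian vectors is used in G\"otze's work on Banach spaces \cite{Gotze}. Lindeberg arguments with matched third moments appear in \cite{DZ,CCKK22}, and matching by a variable with a Gaussian component appears in \cite{Zhilova}. Our anti-concentration lemma is in the spirit of the concentration inequality approach to Stein's method \cite{CS}. Martingale embeddings were applied to the central limit theorem in \cite{EMZ}, and the covariance dynamics we use are those of \cite{Eldan}. Lemma~\ref{lem:exp} is a standard Gaussian change of variables \cite{UZ}. The separation of polylogarithmically many leading eigenvectors follows \cite{LEM}.

\paragraph{Outline.} Section~\ref{sec:main} states the results, and Section~\ref{sec:app} gives their consequences for inference and sketching. The proofs are in the supplementary material.

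\paragraph{Notation and conventions.} From now on, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, $|\cdot|$ is the Euclidean norm, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_p$. They are taken to be positive, since we may restrict to the range of $\Sigma$. The constants $c,C>0$ may change between occurrences. They depend only on the constants in the assumptions in force, and never on $n$ or $p$. We assume $n\ge3$ and write $\bar t=\min\{t,1\}$.

\section{Main results}\label{sec:main}

Let $\zeta\in\R^p$ list the coordinates of $\Sigma^{-1/2}X_1$ in an orthonormal eigenbasis of $\Sigma$.

\begin{assumption}[Data-generating model]\label{A:model}
There are constants $\nu,c_0,c_1>0$ such that
\begin{enumerate}
\item[(i)] $\|\zeta_j\|_q\le c_0q^\nu$ for all $j\le p$ and $q\ge2$;
\item[(ii)] $\operatorname{var}(\zeta^\top M\zeta)\ge c_1\|M\|_F^2$ for every symmetric matrix $M$.
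\end{enumerate}
\end{assumption}

\begin{assumption}[Spectrum decay]\label{A:decay}
There are constants $\beta>1/2$ and $c_2\ge1$ such that $c_2^{-1}j^{-2\beta}\le\lambda_j/\lambda_1\le c_2j^{-2\beta}$ for all $j\le p$.
\end{assumption}

\paragraph{Remarks.} These conditions are implied by those of \cite{Lopes}, and also by those of \cite{LEM}. In the latter, $X_1=A^\top Z_1$, where $Z_1$ has independent standardized sub-Gaussian entries with fourth moment $\kappa>1$. Then $\zeta=U^\top Z_1$ for a matrix $U$ with orthonormal columns, so (i) holds with $\nu=1/2$. Also, (ii) holds with $c_1=\min\{2,\kappa-1\}$, because $\operatorname{var}(Z_1^\top MZ_1)=2\|M\|_F^2+(\kappa-3)\sum_lM_{ll}^2$.

\begin{theorem}\label{thm:decay}
Suppose that Assumptions~\ref{A:model} and~\ref{A:decay} hold. Then there is a constant $c>0$ such that
\[
\E[\Delta_n]\le\frac c{\sqrt n}\qquad\text{and}\qquad \P\bigg(\Delta_n\le c\sqrt{\frac{\log n}n}\bigg)\ge1-\frac cn .
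\]
\end{theorem}

\begin{theorem}\label{thm:rank}
Suppose that Assumption~\ref{A:model} holds, and let $r=\tr(\Sigma)/\|\Sigma\|$. Then there is a constant $c>0$ such that
\[
\P\bigg(\Delta_n\le \frac{c\,(r\log n)^c}{\sqrt n}\bigg)\ge1-\frac cn .
\]
\end{theorem}

The next result shows that neither the rates nor the range of $\beta$ in Theorem~\ref{thm:decay} can be improved.

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item[(a)] For each $\beta>1/2$, there are $c,n_0>0$ with the following property. Let $n\ge n_0$, $p\ge1$ and $1\le x\le n$, and let $\hat F$ be any estimator of $\LL(T_n)$. Then there is a Gaussian law satisfying Assumption~\ref{A:decay} with $c_2=4$, under which
\[
\P\Big(\dK(\hat F,\LL(T_n))\ge c\sqrt{x/n}\Big)\ge\tfrac14e^{-x}.
\]
\item[(b)] Let the data be Gaussian with $\lambda_j=j^{-2\beta}$ and $0\le\beta\le1/2$. If $p=p(n)$ grows quickly enough, then $\Delta_n\to1$ in probability.
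\end{enumerate}
\end{proposition}

\paragraph{Remarks.} The choices $x=1$ and $x=\frac12\log n$ in (a) match the two bounds of Theorem~\ref{thm:decay}. Part (b) shows that some dependence on $r$ is necessary in Theorem~\ref{thm:rank}. At the boundary $\beta=1/2$ we have $r\asymp\log(ep)$, so that theorem still gives a near $n^{-1/2}$ rate when $p$ is polynomial in $n$. We do not determine the best powers of $r$ and $\log n$ in Theorem~\ref{thm:rank}.

Both theorems extend to separable Hilbert spaces, which is the setting of \cite{Lopes}. If the data are projected onto the first $p$ eigenvectors, then the resulting statistics increase to $T_n$ and $T_n^*$ as $p\to\infty$. Hence $\Delta_n$ is at most the lower limit of the projected distances, and Fatou's lemma applies.

\section{Application to inference and sketching}\label{sec:app}

Let $\hat q$ be the $(1-\alpha)$-quantile of $\LL(T_n^*|X)$, and let $\e_n$ be the high-probability bound in either theorem. When $\Delta_n\le\e_n$, the value $\hat q$ is at least the $(1-\alpha-\e_n)$-quantile of $T_n$. Therefore
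\[
\P\big(\|\hat\Sigma-\Sigma\|\le\hat q/\sqrt n\big)\ge1-\alpha-\e_n-c/n .
\]
By Weyl's inequality, the intervals $[\lambda_j(\hat\Sigma)\pm\hat q/\sqrt n]$ have at least this simultaneous coverage.

In the sketching problem of \cite{LEM}, a fixed matrix $A$ is replaced by $\tilde A=n^{-1/2}ZA$, where the rows of $Z$ are i.i.d.\ copies of $Z_1$ above. The error $\|\tilde A^\top\tilde A-A^\top A\|$ equals $T_n/\sqrt n$, and $r$ is the stable rank $\|A\|_F^2/\|A\|^2$. Theorem~\ref{thm:rank} thus justifies bootstrap error estimates for every $A$ of moderate stable rank, whatever the shape of its spectrum.

\newpage
\begin{center}\large SUPPLEMENTARY MATERIAL\end{center}
\appendix

\section{Outline for the proofs}

By rotating and rescaling, we may assume that $\Sigma$ is diagonal and $\lambda_1=1$. Let $\HH$ be the space of real symmetric $p\times p$ matrices, with $\ip xy=\tr(xy)$. Put $Y_i=X_iX_i^\top-\Sigma$ and $\bar Y=\frac1n\sum_iY_i$. Let $\C$ be the covariance operator of $Y_1$ on $\HH$, and let $G\sim N(0,\C)$.

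Both $T_n$ and $T_n^*$ are norms of normalized sums of $n$ i.i.d.\ matrices from a centered law $\mu$, whose covariance operator we denote by $\C_\mu$. For $T_n$, this is the law of $Y_1$. For $T_n^*$, it is the uniform law on the points $Y_i-\bar Y$. Each theorem is proved by comparing such a norm with $\|G\|$ under deterministic conditions on $\mu$. This is done in Appendices~\ref{sec:decay} and~\ref{sec:rank}, which are independent of each other. The cited results (E1)--(E7) are stated in Appendix~\ref{sec:background}.

\subsection{A component of the Gaussian matrix}
Assumption~\ref{A:model}(ii) says that $\C\succeq\C_0$, where $\C_0y=c_1\Sigma y\Sigma$. Hence
\[
G=G^\circ+G',\qquad G^\circ\sim N(0,\C_0),
\]
with independent centered Gaussian summands. The entries of $G^\circ$ on and above the diagonal are independent. Their variances are $c_1\lambda_j^2$ on the diagonal and $c_1\lambda_i\lambda_j/2$ off it.

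\subsection{A norm for covariance errors}
Let $\D=\sum_ld_l\,h_l\otimes h_l$ be a self-adjoint operator on $\HH$. For a quadratic form $q$ on $\HH$ and a complex matrix $A$, put
\[
\ip q\D=\sum_ld_l\,q(h_l),\qquad \D[A]=\sum_ld_l\,h_lAh_l .
\]
These depend linearly on $\D$, and not on its representation. With $\|\cdot\|_\HS$ denoting the Hilbert--Schmidt norm, define
\[
\|\D\|_\flat^2=\|\D\|_\HS^2+\|\D[I]\|_F^2+(\tr\D)^2,\qquad \|A\|_\dagger=\inf_{z\in\mathbb C}\big(|z|+\|A-zI\|_F\big).
\]
The first is a Hilbert norm, and $\|\D\|_\flat\le2\tr\D$ when $\D\succeq0$. The second is submultiplicative, and $\|A\|\le\|A\|_\dagger\le\|A\|_F$. The Cauchy--Schwarz inequality, applied entrywise, gives $\|\D[A]\|_F\le\|\D\|_\HS\|A\|_F$. It follows that $\|\D[A]\|_F\le\|\D\|_\flat\|A\|_\dagger$, and so
\begin{equation}\label{eq:word}
|\ip q\D|\le\|A\|_\dagger\|B\|_F\|\D\|_\flat\qquad\text{when }q(y)=\tr(yAyB).
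\end{equation}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

Let $a=\frac14-\frac1{8\beta}\in(0,\frac14)$, and define the Hilbert norm $\tn x=\|x\Sigma^{-a}\|_F\ge\|x\|_F$. Since $2\beta(1-2a)>1$, we have $\sum_j\lambda_j^{1-2a}\le C$. Minkowski's inequality then gives $\big\|\,\tn{Y_1}\,\big\|_q\le Cq^{2\nu}$ for $q\ge2$. In particular, every fixed moment of $\tn{G^\circ}$ and $\tn{G'}$ is bounded. For a unit vector $v\in\mathbb C^p$, Jensen's inequality gives
\begin{equation}\label{eq:interp}
|xv|\le\tn x\,|\Sigma^av|\le\tn x\,(v^*\Sigma v)^a .
\end{equation}
Let $b=b(\beta)$ be the exponent in Lemma~\ref{lem:deriv} below, and let $k=\lceil2(b+1+4/a)\rceil$.

\begin{proposition}\label{prop:decay}
Let $\mu$ be a centered law on $\HH$ with $\int\tn y^{2k}d\mu\le M$, and let $S$ be a normalized sum of $n$ independent draws from $\mu$. If $\delta\ge n^{-1/2}+\|\C_\mu-\C\|_\flat$, then
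\[
\dK\big(\LL(\|S\|),\LL(\|G\|)\big)\le C\delta,
\]
where $C$ may also depend on $M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
For $T_n$, the proposition applies with $\delta=n^{-1/2}$. For $T_n^*$, Chebyshev's inequality shows that the moment condition holds for a constant $M$ with probability at least $1-C/n$. Also,
\[
\C_\mu-\C=\frac1n\sum_i(Y_i\otimes Y_i-\C)-\bar Y\otimes\bar Y .
\]
Apply (E1) to the sum and to $\bar Y$. With $q=2$, this gives $\E\|\C_\mu-\C\|_\flat\le C/\sqrt n$. With $q=2\log n$, it gives $\|\C_\mu-\C\|_\flat\le C\sqrt{\log(n)/n}$ with probability at least $1-C/n$. Both claims follow from the triangle inequality and $\Delta_n\le1$.
\end{proof}

In proving the proposition, we may assume that $\delta$ is less than a small constant. If $p<k$, then the dimension of $\HH$ is bounded and $\C,\C_\mu\succeq c\,\mathrm{Id}$, so the result follows from (E4). We therefore assume $p\ge k$.

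\subsection{Derivatives of the smoothed indicator}

Fix $t>0$. For $\tau\in(0,1]$ and $x\in\HH$, define
\begin{gather*}
g_\tau(x)=\P(\|x+\sqrt\tau G\|\le t),\qquad \omega=\big(1+\tn x+\tn{G^\circ}+\tn{G'}\big)/\bar t,\\
H_\tau(x)=\min_{\iota\in\{0,1\}}\E\Big[\omega^b\,\big|1\{\|x+\sqrt\tau G\|\le t\}-\iota\big|\Big].
\end{gather*}

\begin{lemma}\label{lem:deriv}
There is an exponent $b\ge1$, depending only on $\beta$, such that for $1\le j\le4$, all $x,y\in\HH$, and all self-adjoint $\D$,
\[
|\partial_y^jg_\tau(x)|\le C\tau^{-j/2}\|y\|_F^jH_\tau(x),\qquad|\ip{\nabla^2g_\tau(x)}\D|\le C\tau^{-1}\|\D\|_\flat H_\tau(x).
\]
\end{lemma}

\begin{proof}
Put $s=x+\sqrt\tau G$, and define the complex symmetric matrix
\[
R=\big(\Sigma+\mathrm i(t^2I-s^2)\big)^{-1}.
\]
To bound it, let $v\in\mathbb C^p$ be a unit vector and put $\eta=|v^*R^{-1}v|$. Then $v^*\Sigma v\le\eta$ and $|t^2-|sv|^2|\le\eta$. So either $\eta\ge t^2/2$, or \eqref{eq:interp} gives $t/\sqrt2\le|sv|\le\tn s\eta^a$. Thus $\|R\|\le C\omega^{1/a}$. Below, we call a quantity \emph{moderate} if it is at most $C$ times a power of $\omega$ that depends only on $\beta$. The identity $\mathrm it^2R=I-R(\Sigma-\mathrm is^2)$ shows that $\|R\|_\dagger$ is moderate too.

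\emph{A tangent field.} Define
\[
U_y=c_1^{-1}\operatorname{Re}(RyR),\qquad V_y=\C_0U_y=\operatorname{Re}(\Sigma RyR\Sigma).
\]
If $su=\pm tu$, then $R\Sigma u=u$, and hence $u^\top V_yu=u^\top yu$. At almost every boundary point $s$ of the convex body $\{\|s\|\le t\}$, the outer normal is $\pm uu^\top$ for such a vector $u$. Therefore $y-V_y$ is tangent to the boundary.

\emph{Integration by parts.} Fix $G'$. Write $\partial$ for derivatives in $x$ and $\partial^\circ$ for derivatives in $G^\circ$. Let $\gamma$ be the density of $G^\circ$, and write $\C_0=\sum_lh_l\otimes h_l$, so that $\sum_l\|h_l\|_F^2=\tr\C_0\le C$. For a smooth function $w(x,G^\circ)$ whose derivatives have polynomial growth, set
\[
\Xi=U_{G^\circ}-\sum_l\partial^\circ_{h_l}U_{h_l},\qquad \mathcal T_yw=\sqrt\tau\,\partial_yw+\ip y\Xi w-\partial^\circ_{V_y}w .
\]
The divergence of $V_yw\gamma$ in the variable $G^\circ$ is $(\partial^\circ_{V_y}w-\ip y\Xi w)\gamma$. Translating $G^\circ$ gives
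\[
\partial_y\E\big[1\{\|s\|\le t\}w\big]=\E\big[1\{\|s\|\le t\}\partial_yw\big]-\tau^{-1/2}\int_{\{\|s\|\le t\}}\dv(y\,w\gamma)\,dG^\circ .
\]
By tangency and the divergence theorem, $y$ may be replaced by $V_y$ in the last integral. The right side then equals $\tau^{-1/2}\E[1\{\|s\|\le t\}\mathcal T_yw]$. Integrating over all of $\HH$ instead gives $\E[\mathcal T_yw]=\sqrt\tau\,\partial_y\E[w]$. Hence $w_j=\mathcal T_y^j1$ has mean zero for $j\ge1$. Averaging over $G'$, we obtain
\[
\partial_y^jg_\tau(x)=\tau^{-j/2}\,\E\big[(1\{\|s\|\le t\}-\iota)\,w_j\big],\qquad\iota\in\{0,1\}.
\]

\emph{Bounds on the weights.} We have $\partial_yR=\mathrm iR(ys+sy)R$ and $\partial_y^\circ R=\sqrt\tau\,\partial_yR$. So $\Xi$ and $V_y/\|y\|_F$, along with their derivatives up to order three in directions of unit Frobenius norm, have moderate Frobenius norms. It follows that $|w_j|/\|y\|_F^j$ is moderate, which proves the first bound.

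For the second bound, consider the quadratic form
\[
w_2=\ip y\Xi^2-\ip y{\partial^\circ_{V_y}\Xi}+\sqrt\tau\ip y{\partial_y\Xi}.
\]
The first two terms have moderate Hilbert--Schmidt norms, because the linear map $y\mapsto V_y$ has Hilbert--Schmidt norm at most $\|\Sigma R\|_F^2$. The third term is a sum of real parts of terms $\tr(yAyB)$, up to bounded scalar factors. Here $A$ and $B$ are products of copies of $R$ and $s$, together with either one factor $G^\circ$ or two factors $h_l$, and $l$ is summed over. By cyclicity, we may assume that $B$ contains $G^\circ$ or $h_l$. Then the sum of the products $\|A\|_\dagger\|B\|_F$ is moderate, and \eqref{eq:word} completes the proof.
\end{proof}

\subsection{Anti-concentration}

In the rest of this appendix, $Y_1,Y_2,\dots$ denote independent draws from $\mu$, and $S_m=n^{-1/2}\sum_{i\le m}Y_i$. The law $N(0,\C)$ also satisfies the hypotheses on $\mu$, after enlarging $M$. So every statement about $S_n$ applies to $G$.

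The first $k$ diagonal entries of $Y_1$ have bounded third moments, and their covariance is at least $(c_1\lambda_k^2-\delta)I\succeq cI$. For $m\ge n/4$, the corresponding entries of $S_m$ therefore have a characteristic function bounded by $e^{-c|\theta|^2}$ on $|\theta|\le c\sqrt n$. By (E3),
\begin{equation}\label{eq:small}
\sup_{x\in\HH}\P(\|x+S_m\|\le z)\le C(z+\delta)^k\qquad\text{for all }z>0 .
\end{equation}

\begin{lemma}\label{lem:anti}
If $n/4\le m\le n$, $t>0$ and $\e\ge\delta$, then
\[
\E\Big[(1+\tn{S_m})^b\,1\big\{|\|S_m\|-t|\le\e\big\}\Big]\le C\e(\bar t+\e)^b .
\]
\end{lemma}

\begin{proof}
The moments of $\tn{S_m}$ up to order $2k$ are bounded by (E1), which settles the case $\e\ge1/2$. If $\bar t/2\le\e<1/2$, then the event implies $\|S_m\|\le3\e$, and \eqref{eq:small} with the Cauchy--Schwarz inequality gives the bound $C\e^{k/2}$. So assume $\e<\bar t/2$.

For $x\in\HH$, measurably choose a unit eigenvector $u=u(x)$ and a sign so that $\ell(x)=\pm uu^\top$ satisfies $\ip{\ell(x)}x=\|x\|$. Let $\phi$ be a convex function with $\phi'(z)=\min\{(z-t+2\e)_+,4\e\}$. Then $J(x)=\phi'(\|x\|)\ell(x)$ is a subgradient of the convex function $\phi(\|x\|)$.

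Take $x=S_m$ and $x'=S_{m+1}=x+Y/\sqrt n$, where $Y=Y_{m+1}$, and let $E=\{|\|x\|-t|\le\e\}$. With $z=\ip{\ell(x)}{x'-x}$, we have $\|x'\|\ge\|x\|+z$. Convexity and $\e^2\ge1/n$ then give
\begin{equation}\label{eq:breg}
\ip{J(x')-J(x)}{x'-x}\ \ge\ \phi(\|x\|+z)-\phi(\|x\|)-\phi'(\|x\|)z\ \ge\ \frac{1_E}{2n}\min\{\ip{\ell(x)}Y^2,1\}.
\end{equation}
Let $\chi:[0,\infty)\to[0,1]$ be $1/t$-Lipschitz, equal to $1$ on $[0,2t]$, and equal to $0$ on $[3t,\infty)$. Put $w(x)=\chi(\|x\|)(1+\tn x)^{b+4/a}$. Since $Y$ is centered and the summands of $x'$ are exchangeable,
\[
\E\big[w(x)\ip{J(x')-J(x)}{x'-x}\big]=\frac{\E[w(x')\ip{J(x')}{x'}]}{m+1}+\E\big[(w(x)-w(x'))\ip{J(x')}{x'-x}\big].
\]
Now $|\ip{J(x')}y|\le4\e\|y\|$ for all $y$. Hence the right side is at most
\[
\frac{C\e}{n\bar t}\,\E\Big[(1+\tn x+\tn Y)^{b+4/a+2}\,1\{\min(\|x\|,\|x'\|)\le3t\}\Big]\le\frac{C\e}n\,\bar t^{\,k/2-1},
\]
by the Cauchy--Schwarz inequality and \eqref{eq:small}. Let $v(x)=\E[\min\{\ip{\ell(x)}Y^2,1\}\,|\,x]$. With \eqref{eq:breg}, we have shown that $\E[w(x)v(x)1_E]\le C\e\,\bar t^{\,k/2-1}$.

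It remains to bound $v$ from below. Any variable $\xi$ satisfies $(\E\xi^2)^2\le\E[\min\{\xi^2,1\}]\,\E[\xi^2+\xi^4]$. Also, $\E[\ip{\ell(x)}Y^2|x]\ge c_1(u^\top\Sigma u)^2-\delta$. Thus $(u^\top\Sigma u)^4\le C(v(x)+\delta^2)$. On $E$, we have $\bar t/2\le\|x\|\le\tn x(u^\top\Sigma u)^a$ by \eqref{eq:interp}. Consequently,
\[
(1+\tn x)^b1_E\le C\,\bar t^{-4/a}\,w(x)\,(v(x)+\delta^2)1_E .
\]
Since $\E[w(x)]\le C\bar t^{\,k/2}$, the right side has expectation at most $C\e\,\bar t^{\,k/2-1-4/a}\le C\e\,\bar t^{\,b}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decay}}

By \eqref{eq:small}, it suffices to compare the two distribution functions at $t\ge\delta$. Let $G_0,G_1,\dots$ be copies of $G$, let $Y_i'\sim\mu$, and let $\eta_i$ equal $2$ with probability $1/8$ and $0$ otherwise, all independent. Conditioning on $G_0$ and using Lemma~\ref{lem:anti} shows that adding $\delta G_0$ to $S_n$ or to $G$ changes the distribution function of its norm by at most $C\delta$. So we compare $S_n+\delta G_0$ with $G+\delta G_0$, in two stages.

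\emph{First stage.} Put $\tilde Y_i=G_i/\sqrt2+\eta_iY_i'$. Since $\E\eta_i^2=1/2$ and $\E\eta_i^3=1$, this matrix is centered, has covariance $(\C+\C_\mu)/2$, and has the same third moments as $Y_i$. Replace $Y_i$ by $\tilde Y_i$ for $i=1,\dots,n$ in turn. The $i$th replacement changes the probability that the norm is at most $t$ by
\[
\rho_i=\E\Big[g_{\tau_i}(x_i+Y_i/\sqrt n)-g_{\tau_i}(x_i+\tilde Y_i/\sqrt n)\Big],
\]
where
\[
\tau_i=\delta^2+\frac{i-1}{2n}\ge\frac i{2n},\qquad x_i=\frac1{\sqrt n}\Big(\sum_{j<i}\eta_jY_j'+\sum_{j>i}Y_j\Big).
\]
We claim that for $W\in\{Y_i,\tilde Y_i\}$ and $\theta\in[0,1]$,
\begin{equation}\label{eq:claim}
\E\big[(1+\|W\|_F)^4H_{\tau_i}(x_i+\theta W/\sqrt n)\big]\le C\sqrt{\tau_i}.
\end{equation}

Suppose first that $\sqrt{\tau_i}\ge\bar t/2$, and take $\iota=0$. Either $n-i\ge n/4$ or $\tau_i\ge1/4$, so \eqref{eq:small} applies to $n^{-1/2}\sum_{j>i}Y_j$ or to the Gaussian term. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:claim} is at most $C\bar t^{\,k/2-b}\le C\bar t\le C\sqrt{\tau_i}$.

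Suppose next that $\sqrt{\tau_i}<\bar t/2$, so that $n-i\ge n/4$. Write $x_i+\theta W/\sqrt n=S'+\sqrt{\tau_i}\,Z$, where $S'=n^{-1/2}\sum_{j>i}Y_j$. The variable $\xi=1+\tn Z+\tn{G^\circ}+\tn{G'}$ is independent of $S'$. Since $n\tau_i\ge i/2$, its moments up to order $2k$ are bounded by (E1). Take $\iota=1\{\|S'\|\le t\}$. The integrand in $H_{\tau_i}$ vanishes unless $|\|S'\|-t|\le\sqrt{\tau_i}\,\xi$, and $\omega\le(1+\tn{S'})\xi/\bar t$. Applying Lemma~\ref{lem:anti} to $S'$, conditionally on the other variables, gives the bound
\[
C\,\bar t^{-b}\,\E\big[(1+\|W\|_F)^4\,\xi^b\cdot\sqrt{\tau_i}\,\xi\,(\bar t+\sqrt{\tau_i}\,\xi)^b\big]\le C\sqrt{\tau_i}.
\]
This proves \eqref{eq:claim}.

Now expand $\rho_i$ around $x_i$ with a fourth-order remainder. The terms of orders $0$, $1$ and $3$ cancel, and the term of order $2$ is $\frac1{4n}\E\ip{\nabla^2g_{\tau_i}(x_i)}{\C_\mu-\C}$. By Lemma~\ref{lem:deriv} and \eqref{eq:claim},
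\[
\sum_{i=1}^n|\rho_i|\le C\sum_{i=1}^n\Big(\frac{\delta}{n\tau_i^{1/2}}+\frac1{n^2\tau_i^{3/2}}\Big)\le C(\delta+n^{-1/2}).
\]

\emph{Second stage.} The sum now contains a Gaussian term $\sqrt\tau G$ with $\tau=\delta^2+1/2$. Replace the summands $\eta_iY_i'$, one at a time, by independent copies of $G/\sqrt2$. The first case of \eqref{eq:claim} applies in the same way at every step. An expansion with a third-order remainder bounds the cost of each step by $C(\delta/n+n^{-3/2})$. The final sum has the law of $G+\delta G_0$, and the total cost is at most $C\delta$.\qed

\section{Proof of Theorem~\ref{thm:rank}}\label{sec:rank}

In this appendix, $K$ denotes a quantity of the form $C(r\log n)^C$ whose value may change between occurrences. We may assume that $K/\sqrt n$ is small for each of the finitely many such quantities that appear, since otherwise the theorem is trivial. In particular, $n$ is large and $r\le\sqrt n$.

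Redefine $k=\min\{p,\lceil r(\log n)^{2\nu+3}\rceil\}$. Let $P$ be the projection onto the first $k$ coordinates, and let $Q=I-P$. Then $\|Q\Sigma Q\|\le(\log n)^{-2\nu-3}$. Define
\[
\sigma^2=\max\{\tr(Q\Sigma),1/n\}\le r,\qquad t_0=\tfrac12\sqrt{c_1}\,\sigma,\qquad L=P+\sigma^{-1}Q .
\]
For $x\in\HH$, write $\tilde x=LxL$, and note that $\|x\|\le r\|\tilde x\|_F$. Let $\tilde\C$ be the covariance of $\tilde Y_1=LY_1L$, which is also that of $\tilde G$. Minkowski's inequality gives
\begin{equation}\label{eq:mom}
\big\|\,\|\tilde Y_1\|_F\big\|_q\le Crq^{2\nu},\qquad\big\|\,|QLX_1|^2\big\|_q\le Cq^{2\nu}\qquad(q\ge2).
\end{equation}

For positive semidefinite operators on $\HH$ and $\delta\in(0,1]$, write $\A\approx_\delta\K$ if
\[
\|\A-\K\|_\flat\le\delta\qquad\text{and}\qquad\pm(\A-\K)\preceq\delta\,(u^{-1}\K+u\,\mathrm{Id})\quad\text{for all }u\ge\delta .
\]
This relation is implied by $\|\A-\K\|_\flat\le\delta^2$. It is preserved when $\delta$ is increased, and when both operators are multiplied by a number in $[0,1]$. Also, $\A\approx_\delta\K'$ and $\K'\approx_\delta\K$ imply $\A\approx_{3\delta}\K$, because the choice $u=\delta$ gives $\K'\preceq2\K+\delta^2\mathrm{Id}$.

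\begin{proposition}\label{prop:rank}
Let $\mu$ be a centered law with finite support in $\{y\in\HH:\|y\|_F\le K\}$, and suppose that $\C_\mu\approx_{K/\sqrt n}\tilde\C$. Let $\tilde S$ be a normalized sum of $n$ independent draws from $\mu$, and let $S=L^{-1}\tilde SL^{-1}$. Then, for a larger value of $K$,
\[
\dK\big(\LL(\|S\|),\LL(\|G\|)\big)\le K/\sqrt n .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By \eqref{eq:mom}, the event $\|\tilde Y_1\|_F\le Cr(\log n)^{2\nu}$ has probability at least $1-n^{-10}$. Let $\mu^\circ$ be the law of $\tilde Y_1$ given this event. Outside an event of probability $n^{-9}$, the matrices $\tilde Y_i$ can be coupled to agree with a sample from $\mu^\circ$. By the Cauchy--Schwarz inequality, the mean of $\mu^\circ$ has Frobenius norm at most $Cn^{-4}$, and $\|\int y\otimes y\,d\mu^\circ-\tilde\C\|_\flat\le Cn^{-4}$.

For $T_n$, round $\mu^\circ$ to a finite $n^{-4}$-net and center it. Proposition~\ref{prop:rank} applies to the resulting law. This modification changes $T_n$ by at most $Cn^{-3}$, which is absorbed by Lemma~\ref{lem:Ganti} below.

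For $T_n^*$, let $\mu$ be uniform on the points $\tilde Y_i-L\bar YL$. By Lemma~\ref{lem:conc} below and (E1), the relations
\[
\frac1n\sum_i\tilde Y_i\otimes\tilde Y_i\approx_{K/\sqrt n}\int y\otimes y\,d\mu^\circ\qquad\text{and}\qquad\|L\bar YL\|_F^2\le K/n
\]
hold with probability at least $1-C/n$. They imply $\C_\mu\approx_{K/\sqrt n}\tilde\C$, so the proposition applies again.
\end{proof}

\subsection{Concentration and anti-concentration}

\begin{lemma}\label{lem:conc}
Let $\A_1,\dots,\A_n$ be i.i.d.\ positive semidefinite operators on $\HH$ with mean $\K$ and $\tr\A_i\le\Lambda$, where $1\le\Lambda\le K$. Put $\delta=C\Lambda\sqrt{\log(n)/n}$. Then $\frac1n\sum_i\A_i\approx_\delta\K$ with probability at least $1-n^{-5}$.
\end{lemma}

\begin{proof}
The bound in $\|\cdot\|_\flat$ follows from (E1), and it implies the required operator inequality for $u\ge1$. For $u\in[\delta,1]$, put $\xi_i=(\K+u^2)^{-1/2}\A_i(\K+u^2)^{-1/2}$. Then $\xi_i\succeq0$, $\tr\xi_i\le\Lambda/u^2\le n$, and $\E\xi_i\preceq\mathrm{Id}$. Apply (E2) to the summands $(\xi_i-\E\xi_i)/n$, with both parameters $v$ and $h$ equal to $\Lambda/(nu^2)$. This bounds the norm of their sum by $\delta/(2u)$ with probability at least $1-n^{-10}$. A union bound over $u=2^j\delta$ finishes the proof.
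\end{proof}

\begin{lemma}\label{lem:good}
There is a number $B$ of the form $K$ such that each of $S$ and $G$ lies in
\[
\mathcal G=\{x\in\HH:\|\tilde x\|_F\le B,\ \|QxQ\|\le t_0/4\}
\]
with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
The Frobenius bound follows from (E1). Next, $\E(Q\tilde Y_1Q)^2\preceq\E[|QLX_1|^2\,QLX_1X_1^\top LQ]$. Splitting on the event $|QLX_1|^2\le C(\log n)^{2\nu}$ and using \eqref{eq:mom}, we obtain
\[
\|Q\tilde\C[Q]Q\|=\|\E(Q\tilde Y_1Q)^2\|\le C(\log n)^{2\nu}\sigma^{-2}\|Q\Sigma Q\|+C/n\le C\sigma^{-2}(\log n)^{-3}.
\]
The same bound holds for $\int(QyQ)^2d\mu=Q\C_\mu[Q]Q$, because $\|Q\|_\dagger\le1+\sqrt k$ and $\|\C_\mu-\tilde\C\|_\flat\le K/\sqrt n$. Both matrices have trace at most $K$. By (E2), the norms of $Q\tilde SQ$ and $Q\tilde GQ$ are each at most $C/(\sigma\log n)$ with probability at least $1-n^{-10}$. Finally, $QxQ=\sigma^2Q\tilde xQ$.
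\end{proof}

\begin{lemma}\label{lem:Ganti}
We have $\P(\|G\|\le t_0)\le Cn^{-1/2}$. Also, for all $t\in\R$ and $\e>0$,
\[
\P\big(|\|G\|-t|\le\e\big)\le K\e+Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}
The entry $G_{11}$ has a bounded density, so $\P(\|G\|\le z)\le Cz$. This proves the first claim if $\sigma^2=1/n$. Otherwise $k<p$ and $\sigma^2=\sum_{j>k}\lambda_j$. Apply Anderson's inequality to the first column of $G^\circ+G'$, followed by a Chernoff bound. For independent standard normal variables $g_j$, this gives
\[
\P(\|G\|\le t_0)\le\P\Big(\sum_j\lambda_jg_j^2\le\frac{\sigma^2}2\Big)\le e^{\sigma^2/(4\lambda_k)}\prod_j\Big(1+\frac{\lambda_j}{\lambda_k}\Big)^{-1/2}\le2^{-k/2}\le n^{-1/2},
\]
where we used $1+z\ge2^z$ on $[0,1]$ for the factors with $j>k$.

For the second claim, we may assume $\e<t/2$, since otherwise the event implies $\|G\|\le3\e$. Let $N=\|G\|$ and $E=\{|N-t|\le\e\}$. By the first claim, Lemma~\ref{lem:good} and Gaussian concentration, the following bounds hold for all $i,j\le k$ outside an event of probability $Cn^{-1/2}$:
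\[
N>t_0,\qquad\|QGQ\|\le N/4,\qquad|G_{ij}|\le C\sqrt{\lambda_i\lambda_j\log n},\qquad|QGe_j|\le C\sigma\sqrt{\lambda_j\log n}.
\]
Let $u$ be a unit eigenvector with $|u^\top Gu|=N$. Put $u'=u-u_1e_1$ and $\theta=\sum_{j=2}^k\lambda_ju_j^2$. If $|u_1|\le1/8$, then these bounds and $\sigma\le CN$ give
\[
\tfrac34N\le|u'^\top Gu'|\le\tfrac14N+CN\sqrt{k\theta\log n}+Ck\theta\sqrt{\log n}.
\]
On $E$, this forces $\theta\ge\bar t/K$. Therefore
\[
\P(E)\le Cn^{-1/2}+64\,\E[1_Eu_1^2]+\frac K{\bar t}\sum_{j=2}^k\E[1_E\lambda_ju_j^2].
\]
Write $G^\circ_{jj}=\sqrt{c_1}\lambda_jg$, and condition on $G'$ and the other entries of $G^\circ$. Then $N$ is a convex function of the standard normal variable $g$, with $|N'(g)|=\sqrt{c_1}\lambda_ju_j^2$ almost everywhere. Convexity gives $\int1_E|N'(g)|\,dg\le4\e$, so the conditional expectation of $1_E\lambda_ju_j^2$ is at most $C\e$. For $j\ge2$, it vanishes unless $|G_{11}|\le2t$, which has probability at most $C\bar t$. Summing over $j$ proves the claim.
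\end{proof}

\subsection{Reduction to a smooth map}

Fix $t\ge t_0$, and put $\alpha=\sigma^2/t\le C\sqrt r$. Fix $\chi,\varrho\in C_c^\infty(\R)$ with $\chi=1$ on $[0,1]$ and $\varrho(z)=1/(1-z)$ on $[-\frac12,\frac12]$. For $y\in\HH$, define the symmetric $k\times k$ matrices
\[
F_\pm(y)=\chi\big(\|y\|_F^2/B^2\big)\;P\big[\pm y+\alpha\,yQ\,\varrho(\pm\alpha QyQ)\,Qy\big]P .
\]
Regard $F=(F_+,F_-)$ as a map into $\R^m$, where $m=k(k+1)$ and the coordinates are orthonormal. Let $\Psi(y)$ be the largest eigenvalue occurring in $F_+(y)$ or $F_-(y)$.

For $x\in\mathcal G$, we have $F_\pm(\tilde x)=\pm x_{11}+x_{12}(tI\mp x_{22})^{-1}x_{21}$ in block notation. By the Schur complement criterion, $\Psi(\tilde x)\le z$ holds if and only if $\pm x\preceq zP+tQ$ for both signs. It follows that for $x\in\mathcal G$,
\begin{equation}\label{eq:schur}
\|x\|\le t\iff\Psi(\tilde x)\le t,\qquad\text{and}\qquad|\|x\|-t|\le|\Psi(\tilde x)-t| .
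\end{equation}

\begin{lemma}\label{lem:F}
Each coordinate $F_j$ satisfies the following bounds everywhere, for every self-adjoint $\D$:
\[
\|\nabla F_j\|_F\le K,\qquad\|\nabla^2F_j\|\le K,\qquad|\ip{\nabla^2F_j}\D|\le K\|\D\|_\flat .
\]
\end{lemma}

\begin{proof}
The cutoff restricts attention to $\|y\|_F\le CB$. Write $\varrho(z)=\int\hat\varrho(\theta)e^{\mathrm i\theta z}d\theta$, where $\hat\varrho$ decays rapidly, and use the formula $\partial_he^{\mathrm iM}=\mathrm i\int_0^1e^{\mathrm isM}he^{\mathrm i(1-s)M}ds$. Apart from the cutoff, the first and second derivatives of an entry of $F_\pm$ in direction $h$ are then integrals of terms $\tr(hA')$ and $\tr(hAhA')$. The factor $A'$ has rank one and norm at most $K$. The factor $A$ is a product of boundedly many copies of $Q$, $y$ and $e^{\mathrm is\theta\alpha QyQ}$ with $|s|\le1$, so $\|A\|_\dagger\le K(1+|\theta|)^C$. These terms are controlled by \eqref{eq:word}.

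The cutoff adds a multiple of the identity and terms of rank at most two to the Hessian, all of norm at most $K$. Their pairings with $\D$ are controlled by $|\tr\D|$ and $\|\D\|_\HS$.
\end{proof}

We now define the test functions, for a parameter $\e\in[n^{-1/2},1]$ to be chosen later. The largest eigenvalue is a $1$-Lipschitz function on $\R^m$. Let $f$ be its convolution with $N(0,\e^2I_m)$. Then $|f(F)-\Psi|\le\e\sqrt m$, $|\nabla f|\le1$ and $\|\nabla^2f\|\le1/\e$. Let $\varphi(z)=1/(1+e^z)$ and $\psi=-\varphi'$, so that $|\psi'|,|\psi''|\le\psi\le e^{-|z|}$. For a fixed $z\in\R$, put
\[
h_0=\varphi\Big(\frac{f(F)-z}\e\Big),\qquad h_1=\psi\Big(\frac{f(F)-z}\e\Big).
\]
Each of these has the form $h=\phi\circ F$, where
\begin{equation}\label{eq:phi}
|\nabla\phi(F)|\le\e^{-1}h_1,\qquad\|\nabla^2\phi(F)\|\le2\e^{-2}h_1 .
\end{equation}

\subsection{The second-derivative estimate}

\begin{lemma}\label{lem:exp}
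Let $v:\R^N\to\R^N$ be smooth, with $|v|\le\kappa$ and $\|\nabla v\|_\HS\le\kappa$. If $g$ is standard Gaussian and $\xi=\ip g{v(g)}-\dv v(g)$, then $\E e^{|\xi|/(2\kappa)}\le4$.
\end{lemma}

\begin{proof}
By scaling, take $\kappa=1/2$. Then $g\mapsto g+v(g)$ is a diffeomorphism, and
\[
\log\det(I+\nabla v)\ge\dv v-\sum_{j\ge2}2^{-j}/j\ge\dv v-\tfrac14 .
\]
A change of variables gives $1=\E[\det(I+\nabla v)\,e^{-\ip gv-|v|^2/2}]\ge e^{-3/8}\,\E e^{-\xi}$. The same argument applies to $-v$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $\Gamma\sim N(0,\K)$ with $\tr\K\le K$, and let $\A\approx_\delta\K$ with $n^{-1/2}\le\delta\le\e$. Then, for $h\in\{h_0,h_1\}$ and all $x\in\HH$,
\[
\big|\E\ip{\nabla^2h(x+\Gamma)}{\A-\K}\big|\le\frac{K\delta}\e\big(\E h_1(x+\Gamma)+n^{-2}\big),
\]
where $K$ does not depend on $\e$.
\end{lemma}

\begin{proof}
Let $\D=\A-\K$ and $\mathcal R=(\K+\delta^2)^{1/2}$, and define
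\[
\B=\frac2\pi\int_0^\infty u^2(\mathcal R^2+u^2)^{-1}\,\D\,(\mathcal R^2+u^2)^{-1}du .
\]
In an eigenbasis of $\mathcal R$, the entries of $\B$ are $\D_{ij}/(\mathcal R_{ii}+\mathcal R_{jj})$. Hence $\B\mathcal R+\mathcal R\B=\D$. With $w=(u^2+\delta^2)^{1/2}$, we have $\pm\D\preceq(\delta/w)(\mathcal R^2+u^2)$ and $\|\D\|\le\delta$. So the integrand has norm at most $\delta\min\{w^{-1},w^{-2}\}$, and $\|\B\|\le C\delta\log n$. Since $\|\mathcal R-\K^{1/2}\|\le\delta$, we obtain
\begin{equation}\label{eq:factor}
\D=\B\K^{1/2}+\K^{1/2}\B+\mathcal E,\qquad\|\B\|\le K\delta,\qquad\|\mathcal E\|\le K\delta^2 .
\end{equation}

Write $\phi_j$ and $\phi_{jl}$ for the partial derivatives of $\phi$, evaluated at $F$. The chain rule and \eqref{eq:factor} give
\[
\ip{\nabla^2h}\D=\sum_j\phi_j\ip{\nabla^2F_j}\D+\sum_{j,l}\phi_{jl}\ip{\nabla F_j}{\mathcal E\nabla F_l}+2\sum_{j,l}\phi_{jl}\ip{\B\nabla F_j}{\K^{1/2}\nabla F_l}.
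\]
By Lemma~\ref{lem:F} and \eqref{eq:phi}, the first two sums are at most $K(\delta/\e+\delta^2/\e^2)h_1$ in absolute value.

For the third sum, write $\Gamma=\K^{1/2}g$ with $g$ standard Gaussian, and put $v_j(g)=\B\nabla F_j(x+\K^{1/2}g)$. The vector $\sum_l\phi_{jl}\K^{1/2}\nabla F_l$ is the gradient of $\phi_j$ in $g$. Gaussian integration by parts shows that the third sum has expectation
\[
2\sum_j\E[\phi_j\xi_j],\qquad\text{where }\xi_j=\ip g{v_j}-\dv v_j .
\]
We have $|v_j|\le K\delta$ and $\|\nabla v_j\|_\HS\le\|\B\|\,\|\nabla^2F_j\|\sqrt{\tr\K}\le K\delta$. By Lemma~\ref{lem:exp}, $\E e^{|\xi_j|/(K\delta)}\le4$. Split on the event $|\xi_j|\le3K\delta\log n$, and use $|\phi_j|\le h_1/\e\le1/\e$, to finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank}}

Let $\pi_s$ be the Wright--Fisher diffusion (E5) on the support of $\mu$, started at $\pi_0=\mu$. Its mean $y_s=\int y\,d\pi_s$ is a continuous martingale whose quadratic variation has derivative $\C_{\pi_s}$, the covariance of $\pi_s$. Since $\E\pi_s=\mu$, we have $\E\C_{\pi_s}=\C_\mu-\E[y_s\otimes y_s]$. Differentiating shows that $\E\C_{\pi_s}=e^{-s}\C_\mu$.

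Take $n$ independent copies of this process, independent of $\tilde G$, and put
\[
Z_s=\frac1{\sqrt n}\sum_{i=1}^ny_s^{(i)}+e^{-s/2}\tilde G,\qquad\A_s=\frac1n\sum_{i=1}^n\C_{\pi_s^{(i)}},\qquad T=10\log n .
\]
Then $Z_0=\tilde G$. Drawing one point from each $\pi_T^{(i)}$ produces an i.i.d.\ sample from $\mu$. This couples $\tilde S$ with $Z_T$ in such a way that $\E\|\tilde S-Z_T\|_F^2\le Ke^{-T}$.

For $h\in\{h_0,h_1\}$, It\^o's formula gives
\[
\frac d{ds}\E h(Z_s)=\frac12\E\ip{\nabla^2h(Z_s)}{\A_s-e^{-s}\tilde\C}.
\]
By Lemma~\ref{lem:conc} and the hypothesis on $\C_\mu$, there is a $\delta=K/\sqrt n$ such that, for each $s$, the relation $\A_s\approx_\delta e^{-s}\tilde\C$ holds with probability at least $1-n^{-5}$. On this event, apply Lemma~\ref{lem:second} conditionally on the diffusions. On its complement, bound the integrand by $K\e^{-2}\le n^2$. Now choose $\e=K\delta T$, with $K$ as in Lemma~\ref{lem:second}. We obtain
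\[
\Big|\frac d{ds}\E h(Z_s)\Big|\le\frac1T\big(\E h_1(Z_s)+2n^{-2}\big).
\]
Gr\"onwall's inequality for $h=h_1$ gives $\E h_1(Z_s)+2n^{-2}\le e\,(\E h_1(\tilde G)+2n^{-2})$ on $[0,T]$. Next take $h=h_0$, which is $K/\e$-Lipschitz, and use the coupling. This yields
\begin{equation}\label{eq:final}
|\E h_0(\tilde S)-\E h_0(\tilde G)|\le e\,\E h_1(\tilde G)+Cn^{-2}.
\end{equation}

Put $\e'=\e(\sqrt m+2\log n)\le K/\sqrt n$, and choose $z=t+\e'$. Then
\[
1\{\Psi\le t\}-n^{-2}\le h_0\le1\{\Psi\le t+2\e'\}+n^{-2},\qquad h_1\le1\{|\Psi-t|\le2\e'\}+n^{-2}.
\]
By \eqref{eq:schur} and Lemmas~\ref{lem:good} and~\ref{lem:Ganti}, we have $\P(|\Psi(\tilde G)-t|\le2\e')\le K/\sqrt n$. Together with \eqref{eq:schur} and \eqref{eq:final}, this gives $\P(\|S\|\le t)\le\P(\|G\|\le t)+K/\sqrt n$. The choice $z=t-\e'$ gives the reverse inequality in the same way.

This covers all $t\ge t_0$. For $t<t_0$, both probabilities are at most their values at $t_0$, and those are at most $K/\sqrt n$ by Lemma~\ref{lem:Ganti} and the case just proved.\qed

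\section{Proof of Proposition~\ref{prop:lower}}

\paragraph{Part (a).} Let $\Sigma=\operatorname{diag}(j^{-2\beta})$, $\eta=\sqrt{x/n}\le1$ and $L=\operatorname{diag}(1+\eta,1,\dots,1)$. We compare the laws $N(0,\Sigma)$ and $N(0,L\Sigma L)$. Let $S=\sqrt n(\hat\Sigma-\Sigma)$ be computed from the first. The two versions of $T_n$ can be coupled as $T=\|S\|$ and $T'=\|LSL\|$. If $u$ is a unit vector with $|u^\top Su|=T$, then
\[
T'\ge T/|L^{-1}u|^2\ge T\,(1+\eta u_1^2/2).
\]

Let $S_{22}$ be $S$ without its first row and column. It is independent of $S_{11}$, and $\E\|S\|_F^2\le C$. By Markov's inequality and the central limit theorem, there are constants $M,M'>0$ such that the event
\[
\|S_{22}\|\le M,\qquad|S_{11}|\ge2M,\qquad T\le M'/2
\]
has probability at least $c$ for $n\ge n_0$. On this event, the bound $T\le\|S_{22}\|+2|u_1|T$ implies $|u_1|\ge1/4$, and so $T'\ge T+M\eta/16$. Since $T'\ge T$ always holds,
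\[
M'\,\dK(\LL(T),\LL(T'))\ge\E\min\{T',M'\}-\E\min\{T,M'\}\ge c\eta .
\]
The Kullback--Leibler divergence between the two samples is $\frac n2((1+\eta)^2-1-2\log(1+\eta))\le n\eta^2=x$. Apply (E6) to the event that $\hat F$ is closer to $\LL(T')$ than to $\LL(T)$.

\paragraph{Part (b).} Fix $n$ and let $p\to\infty$, so that $r=\tr\Sigma\to\infty$. Since $\tr(\Sigma^2)\le r$, the Gram matrix $(X_i^\top X_j/r)_{i,j\le n}$ tends to $I_n$ in probability. Let $W_1,\dots,W_n$ be the multinomial resampling counts. Then, in probability,
\[
\sqrt n\,T_n/r\to1,\qquad\sqrt n\,T_n^*/r\to\max_i|W_i-1| .
\]
At $t=\frac32r/\sqrt n$, the difference of the two distribution functions therefore tends to $1-\P(\max_iW_i\le2)$. By (E7), $\P(\max_iW_i\le2)\le\P(W_1\le2)^n$. This tends to $0$ as $n\to\infty$, because $\P(W_1\le2)\to5/(2e)<1$.\qed

\section{Background results}\label{sec:background}

\begin{enumerate}
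\item[(E1)] \cite[Theorem 4.1]{Pinelis}. If $\xi_i$ are centered i.i.d.\ elements of a Hilbert space with norm $|\cdot|$, and $q\ge2$, then
\[
\Big\|\,\Big|\sum_{i\le n}\xi_i\Big|\,\Big\|_q\le C\Big(\sqrt{qn}\,\big\||\xi_1|\big\|_2+qn^{1/q}\big\||\xi_1|\big\|_q\Big).
\]
Tail bounds follow from $\P(|\xi|>e\|\xi\|_q)\le e^{-q}$.

\item[(E2)] A consequence of \cite[Theorem 7.7.1]{Tropp}. Let $\xi_i$ be finitely many independent centered symmetric matrices with $\|\xi_i\|\le h$. Suppose that $V=\sum_i\E\xi_i^2$ satisfies $\|V\|\le v$ and $\tr V\le nv$. Then $\|\sum_i\xi_i\|\le C(\sqrt{v\log n}+h\log n)$ with probability at least $1-n^{-10}$. By the central limit theorem, the same holds with $h=0$ for a centered Gaussian symmetric matrix $\Gamma$ with $\E\Gamma^2=V$.

\item[(E3)] \cite{Esseen}. For a random vector $\xi\in\R^k$ and $z>0$,
\[
\sup_{v}\P(|\xi-v|\le z)\le C_kz^k\int_{|\theta|\le1/z}|\E e^{\mathrm i\ip\theta\xi}|\,d\theta .
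\]

\item[(E4)] \cite{Bentkus}. For centered i.i.d.\ vectors $\xi_i\in\R^d$ with identity covariance, the normalized sum and $N(0,I_d)$ differ by at most $Cd^{1/4}\E|\xi_1|^3/\sqrt n$ on convex sets. Also, by Pinsker's inequality, the total variation distance between $N(0,\A)$ and $N(0,\K)$ is at most $C\|\K^{-1/2}(\A-\K)\K^{-1/2}\|_\HS$.

\item[(E5)] \cite[Theorem 8.2.8]{EK}. For any probability vector $\pi_0$ on a finite set, there is a continuous martingale $(\pi_s)_{s\ge0}$ of probability vectors, started at $\pi_0$, with $d\langle\pi(a),\pi(b)\rangle_s=\pi_s(a)\big(1\{a=b\}-\pi_s(b)\big)\,ds$.

\item[(E6)] \cite[Lemma 2.6]{Tsybakov}. For probability measures $\P,\P'$ and any event $E$, we have $\P(E)+\P'(E^c)\ge\frac12e^{-\mathrm{KL}(\P'\|\P)}$.

\item[(E7)] \cite{Mallows}. A multinomial vector satisfies $\P(W_i\le a_i\text{ for all }i)\le\prod_i\P(W_i\le a_i)$.
\end{enumerate}

\end{document}
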